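\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\stHom}{\underline{Hom}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rigdim}{rig.dim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\strip}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Length gaps and rigidity dimensions of\\ self-injective Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

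\begin{abstract}
Hu and Yin computed the rigidity dimension of the self-injective Nakayama algebra with $n$ simple modules and Loewy length $m\geq n$. We give a short proof of their theorem, based on the observation that a generator whose summands leave a gap of more than $n$ in their lengths has an endomorphism algebra of infinite global dimension. For $m>n$, the proof gives the single formula $2+\lfloor (2n-2)/(m-n)\rfloor$.
\end{abstract}

\section{Introduction}

The {\em rigidity dimension} of a finite dimensional algebra $\Lambda$, defined by Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY}, is
$$\rigdim\Lambda:=\sup\{\domdim\End_\Lambda(M)\mid M\mbox{ is a generator-cogenerator},\ \gldim\End_\Lambda(M)<\infty\}.$$
It records how well $\Lambda$ can be approximated by algebras of finite global dimension.

Its value is known for several classes of self-injective algebras. These include preprojective algebras of Dynkin type \cite{CFKKY}, Hochschild extensions of hereditary algebras of type $D$ \cite{CX}, and families of types $A$ and $D$ with suitable cluster tilting modules \cite{BHH}. Hu and Yin \cite[Theorem 1.2]{HY} determined it for the self-injective Nakayama algebra $A_{n,m}$ with $n$ simple modules and Loewy length $m\geq n$, and hence for its derived equivalence class. The hard part of their proof is the upper bound. It uses their formula for rigidity degrees in terms of weighted Fibonacci sequences \cite{HY0}, together with a long appendix that follows relative syzygies through the regions of the Auslander-Reiten quiver excluded by the vanishing of self-extensions.

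We replace that analysis by the following statement, which makes no assumption on self-extensions and has a proof of half a page.

\begin{Theo}\label{theo-gap}
Let $M$ be a generator over $\Lambda=A_{n,m}$, and let $0\leq u<v\leq m$ be integers with $v-u>n$. If no indecomposable direct summand of $M$ has length strictly between $u$ and $v$, then $\gldim\End_\Lambda(M)=\infty$.
\end{Theo}

This leads to the theorem of Hu and Yin in the following form. Part (2) is their statement.

\begin{Theo}\label{theo-main}
Let $\Lambda$ be a representation-finite self-injective algebra of type $(A_{m-1},n/(m-1),1)$, where $m\geq n\geq 1$ and $m\geq 2$.

$(1)$ If $m=n$, then $\rigdim\Lambda=3$. If $m>n$, then
$$\rigdim\Lambda=2+\left\lfloor\frac{2n-2}{m-n}\right\rfloor.$$

$(2)$ Let $m=k_0n+s_1$, $n=k_1s_1+s_2$, $s_1=k_2s_2+s_3$ be the first divisions of the Euclidean algorithm, as far as they are defined. Then $\rigdim\Lambda$ is given by Table \ref{table-main}.
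\end{Theo}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\hline
$k_0$ & condition & $\rigdim\Lambda$\\
\hline
$1$ & $s_1=0$ & $3$\\
 & $s_1=1$ & $2k_1=2n$\\
 & $s_1>1$ and $s_2=0$ & $2k_1+1$\\
 & $s_2>0$, $k_2=1$ and $s_3\leq s_2-2$ & $2k_1+3$\\
 & otherwise & $2k_1+2$\\
\hline
$2$ & $s_1=n-1$ & $2$\\
 & $s_1<n-1$ & $3$\\
\hline
$\geq 3$ & & $2$\\
\hline
\end{tabular}
\caption{}\label{table-main}
\end{table}

The idea for $m>n$ is to put $t=\lceil (m-n)/2\rceil$. By Theorem \ref{theo-gap}, a generator whose endomorphism algebra has finite global dimension has an indecomposable summand of length between $t$ and $m-t$. The self-extensions of this one summand already give the upper bound. An explicit generator attains it.

Several ingredients come from \cite{HY}: the description of approximations by lattice points, the explicit generators, and the comparison of their self-extensions with those of one indecomposable summand. The criterion for self-extensions of an indecomposable module is in \cite{HY0}. We prove all that we need of these. The two functions in the proof of Theorem \ref{theo-gap} are modelled on the function by which Gustafson \cite{Gus} bounded the global dimension of Nakayama algebras, and which underlies Ringel's resolution quiver \cite{Rin}. To our knowledge, Theorem \ref{theo-gap}, the uniform choice of $t$ and the closed formula are new. Beyond textbook facts, we quote only M\"uller's theorem and the two results that reduce the problem to $A_{n,m}$, as \cite{HY} also does.

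Section 2 fixes notation and computes extensions. Section 3 contains the proof of Theorem \ref{theo-gap} and a criterion for finite global dimension. Theorem \ref{theo-main} is proved in Section 4.

\section{Preliminaries}

Algebras are finite dimensional over an algebraically closed field, and modules are finitely generated. Over a self-injective algebra every generator is a cogenerator. The {\em rigidity degree} $\rd(M)$ of a module $M$ is the supremum of the integers $r\geq 0$ such that $\Ext^i_\Lambda(M,M)=0$ for $1\leq i\leq r$. We use the following published results.

\begin{Theo}\label{theo-quoted}
$(1)$ {\rm\cite[Lemma 3]{Mue}} If $M$ is a generator-cogenerator, then $\domdim\End_\Lambda(M)=\rd(M)+2$.

$(2)$ {\rm\cite[Corollary 5.4]{CFKKY}} Derived equivalent self-injective algebras have equal rigidity dimensions.

$(3)$ {\rm\cite[A2.1.1]{Asa}} Every representation-finite self-injective algebra of type $(A_{m-1},n/(m-1),1)$ is derived equivalent to $A_{n,m}$.
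\end{Theo}

From now on $\Lambda=A_{n,m}$ with $m\geq 2$. This is the path algebra of the oriented cycle with vertex set $\Z/n\Z$, modulo the paths of length $m$. We write $[x,y)$ for the set of integers $z$ with $x\leq z<y$, and we give the strip
$$\strip:=\{(a,b)\in\Z^2\mid 0\leq b-a\leq m\}$$
the componentwise order. The {\em length} of a point $(a,b)$ is $b-a$, and its {\em translates} are the points $(a+jn,b+jn)$ with $j\in\Z$.

For $(a,b)\in\strip$, let $L(a,b)$ be the uniserial module with basis $e_a,\dots,e_{b-1}$. Here $e_x$ lies at the vertex $x$ modulo $n$, and the arrow starting there sends $e_x$ to $e_{x+1}$, with $e_b=0$. We identify the modules attached to translates. Points of length $0$ give the zero module, points of length $m$ give the indecomposable projective modules, and every indecomposable module is some $L(a,b)$.

For $(c,d)\geq(a,b)$, the {\em canonical map} $L(c,d)\to L(a,b)$ sends $e_x$ to $e_x$ if $x<b$, and to $0$ otherwise. It is non-zero if and only if $c<b$. It is surjective if $c=a$ and injective if $d=b$. Composites of canonical maps are canonical.

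\begin{Lem}\label{lem-hom}
For any $(a,b),(c,d)\in\strip$, the non-zero canonical maps from those translates of $(c,d)$ that are $\geq(a,b)$ form a basis of $\Hom_\Lambda(L(c,d),L(a,b))$.
\end{Lem}
\begin{proof}
We may assume $c<d$. A homomorphism is determined by the image of $e_c$. This image can be any linear combination of the $e_x$ with $x\equiv c \pmod n$ and $a\leq x<b\leq x+d-c$.
\end{proof}

For non-projective indecomposable modules $X=L(a,b)$ and $Y=L(c,d)$, put
\begin{align*}
I_0(X,Y)&:=\big[\max\{c-a,\ d-b\},\ \min\{d-a,\ c-b+m\}\big),\\
I_1(X,Y)&:=\big[\max\{c-b,\ d-a-m\},\ \min\{d-b,\ c-a\}\big).
\end{align*}
In particular, if $X$ has length $\ell$ and $w=\min\{\ell,m-\ell\}$, then
\begin{equation}\label{eq-self}
I_0(X,X)=[0,w),\qquad I_1(X,X)=[-w,0).
\end{equation}

\begin{Lem}\label{lem-ext}
Let $i=2j+\varepsilon\geq 1$ with $\varepsilon\in\{0,1\}$. Then $\Ext^i_\Lambda(X,Y)\neq 0$ if and only if $I_\varepsilon(X,Y)$ meets $jm+n\Z$.
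\end{Lem}
\begin{proof}
A map to $Y$ factors through a projective module if and only if it factors through the projective cover $L(c,c+m)\to Y$. So Lemma \ref{lem-hom} shows that the stable Hom-space $\stHom_\Lambda(L(x,y),Y)$ is non-zero if and only if, after replacing $(x,y)$ by a suitable translate,
$$c\leq x<d\leq y<c+m.$$
Now $\Ext^i_\Lambda(X,Y)\cong\stHom_\Lambda(\Omega^iX,Y)$ and $\Omega L(a,b)=L(b,a+m)$. The points representing $\Omega^iX$ are thus $(a+z,b+z)$ if $\varepsilon=0$, and $(b+z,a+m+z)$ if $\varepsilon=1$, where $z$ runs through $jm+n\Z$. For these points the displayed inequalities say that $z\in I_\varepsilon(X,Y)$.
\end{proof}

\section{Global dimensions of endomorphism algebras}

Fix a generator $M$ over $\Lambda$. As in \cite{HY}, let
$$\widehat M:=\{(a,b)\in\strip\mid L(a,b)\in\add(M)\}.$$
This set is closed under translation and contains all points of length $0$ or $m$. Let $\mu(a,b)$ be the projective dimension of $\Hom_\Lambda(M,L(a,b))$ over $\End_\Lambda(M)$, taken to be $0$ if $a=b$. Then $\mu(a,b)=0$ if and only if $(a,b)\in\widehat M$. Every $\End_\Lambda(M)$-module has a second syzygy of the form $\Hom_\Lambda(M,X)$. Hence
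\begin{equation}\label{eq-gldim}
\gldim\End_\Lambda(M)<\infty\quad\Longleftrightarrow\quad \mu\mbox{ is finite at every point of }\strip.
\end{equation}

The next sequence appears in other coordinates in \cite[Section 4.1]{HY}. It has the same shape as the resolution of a monomial ideal in two variables.

\begin{Lem}\label{lem-stair}
Let $a=c_0<c_1<\dots<c_h\leq b=d_h<\dots<d_1<d_0\leq a+m$. There is an exact sequence
$$0\lra\bigoplus_{i=1}^h L(c_i,d_{i-1})\lra\bigoplus_{i=0}^h L(c_i,d_i)\lra L(a,b)\lra 0.$$
It stays exact under $\Hom_\Lambda(M,-)$ if every point of $\widehat M$ that is $\geq (a,b)$ is $\geq(c_i,d_i)$ for some $i$.
\end{Lem}
\begin{proof}
Use the canonical maps on the right. On the left, map $L(c_i,d_{i-1})$ to $L(c_{i-1},d_{i-1})$ by the canonical map and to $L(c_i,d_i)$ by minus the canonical map. The composite is zero. The right map is surjective since $c_0=a$. The left map is injective, since omitting $L(c_h,d_h)$ leaves a triangular matrix with injective diagonal entries. The lengths of the middle and left terms differ by $d_h-c_0=b-a$, so the sequence is exact. Under the last hypothesis, each of the basis maps to $L(a,b)$ from a summand of $M$ given by Lemma \ref{lem-hom} factors through the middle term.
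\end{proof}

Let $(a,b)\in\strip$, $c>a$ and $d>b$. We call the box $[a,c)\times[b,d)$ {\em free} if it does not meet $\widehat M$. A free box contains neither $(b,b)$ nor $(a,a+m)$, so $c\leq b$ and $d\leq a+m$. Therefore its four corners lie in $\strip$.

\begin{Lem}\label{lem-box}
Suppose that the box $[a,c)\times[b,d)$ is free.

$(1)$ If $\mu$ is finite at $(a,d)$, $(c,b)$ and $(c,d)$, then it is finite at $(a,b)$.

$(2)$ If $\widehat M$ contains points $(c',d)$ and $(c,d')$ with $a\leq c'<c$ and $b\leq d'<d$, as in Figure \ref{fig-box}, then $\mu(a,b)\geq\mu(c,d)+1$.
\end{Lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!20] (0,0) rectangle (6,3);
\draw (0,3)--(0,0)--(6,0);
\draw[dashed] (0,3)--(6,3)--(6,0);
\node at (3,1.5) {no point of $\widehat M$};
\draw[fill=white] (0,0) circle (3pt) node[left] {$(a,b)$};
\draw[fill=white] (6,3) circle (3pt) node[right] {$(c,d)$};
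\fill (2,3) circle (3pt) node[above] {$(c',d)$};
\fill (6,1) circle (3pt) node[right] {$(c,d')$};
\end{tikzpicture}
\caption{}\label{fig-box}
\end{figure}

\begin{proof}
(1) Apply Lemma \ref{lem-stair} with $h=1$ to the points $(a,d)$ and $(c,b)$.

(2) The set of points of $\widehat M$ that are $\geq(a,b)$ contains $(a,a+m)$ and $(b,b)$. So its minimal elements can be listed as $(c_0,d_0),\dots,(c_h,d_h)$, satisfying all hypotheses of Lemma \ref{lem-stair}. Since the box is free, a minimal element $\leq(c',d)$ has second coordinate $d$, and a minimal element $\leq(c,d')$ has first coordinate $c$. These two are consecutive in the list, because an element between them would lie in the box. Hence $L(c,d)$ is a summand of the left term of the sequence in Lemma \ref{lem-stair}. The middle term lies in $\add(M)$ and $L(a,b)$ does not. Applying $\Hom_\Lambda(M,-)$ gives the inequality.
\end{proof}

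\begin{proof}[Proof of Theorem \ref{theo-gap}]
Call a point of $\widehat M$ {\em short} if its length is at most $u$, and {\em long} if its length is at least $v$. By assumption, each point of $\widehat M$ is short or long. For $a,b\in\Z$, define
$$f(a):=\min\{y\mid (x,y)\mbox{ is long},\ x\geq a\},\qquad g(b):=\min\{x\mid (x,y)\mbox{ is short},\ y\geq b\}.$$
Then $f(a+n)=f(a)+n$ and $g(b+n)=g(b)+n$. Consider the set
$$\mathcal X:=\{(a,b)\in\strip\mid f(a)=b+n\ \mbox{ or }\ g(b)=a+n\}.$$
It contains $(0,f(0)-n)$, since $n<v\leq f(0)\leq m$.

Let $(a,b)\in\mathcal X$, and put $c=g(b)$ and $d=f(a)$. Choose a long point $(c',d)$ with $c'\geq a$ and a short point $(c,d')$ with $d'\geq b$. We have $c'<a+n$, since otherwise the translate $(c'-n,d-n)$ would contradict the minimality of $d$. Likewise $d'<b+n$. Comparing the lengths of the two points gives
$$(c-c')+(d-d')\geq v-u>n.$$
If $d=b+n$, then $0<d-d'\leq n$, and so $c-c'>0$. If $c=a+n$, then $0<c-c'\leq n$, and so $d-d'>0$. In both cases $a\leq c'<c$ and $b\leq d'<d$.

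The box $[a,c)\times[b,d)$ contains no long point by the definition of $d$, and no short point by the definition of $c$. Thus it is free, and Lemma \ref{lem-box}(2) gives $\mu(a,b)\geq\mu(c,d)+1$. Moreover $(c,d)\in\mathcal X$: if $d=b+n$ then $g(d)=c+n$, and if $c=a+n$ then $f(c)=d+n$. The step can therefore be repeated indefinitely. Hence $\mu(a,b)=\infty$, and \eqref{eq-gldim} finishes the proof.
\end{proof}

In the other direction, it suffices to test $\mu$ on two line segments. This takes the place of the knitting process of \cite{HY}.

\begin{Lem}\label{lem-corner}
Let $0\leq q\leq m$. If $\mu(0,b)<\infty$ for $0\leq b\leq q$ and $\mu(a,q)<\infty$ for $q-m\leq a\leq 0$, then $\gldim\End_\Lambda(M)<\infty$.
\end{Lem}
\begin{proof}
Every point of $\strip$ has a translate $(a,b)\leq(0,q)$. We show that $\mu$ is finite at such points by descending induction on $a+b$. We may assume that $a<0$, $b<q$ and $(a,b)\notin\widehat M$. Then the box $[a,a+1)\times[b,b+1)$ is free, and Lemma \ref{lem-box}(1) applies by the induction hypothesis.
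\end{proof}

\section{Rigidity dimensions of self-injective Nakayama algebras}

In Subsections 4.1 and 4.2 we assume that $m>n$, and we put
$$s:=m-n,\qquad t:=\lceil s/2\rceil,\qquad t':=s-t,\qquad r:=\lfloor(2n-2)/s\rfloor.$$
Thus $0\leq t'\leq t\leq s$, $\ s\leq 2t\leq s+1\leq m$ and $n+t=m-t'$.

\subsection{A generator with finite global dimension}

Suppose that $r\geq 1$. Then $s\leq 2n-2$, so $t<n$. We use the generator
$$N:=\Lambda\oplus\bigoplus_{0<b\leq t}L(0,b)\oplus\bigoplus_{-t'<a\leq 0}L(a,n+t),$$
which is the module $N^n_t$ of \cite[Definition 4.1]{HY}.

\begin{Prop}\label{prop-finite}
If $r\geq 1$, then $\gldim\End_\Lambda(N)<\infty$.
\end{Prop}
\begin{proof}
We use the notation of Section 3 for $M=N$. Call a point of $\widehat N$ short if its length is at most $t$, and long otherwise. The definition of $N$ shows the following.
\begin{itemize}
\item A short point $(x,y)$ with $0\leq x<n$ has $y\leq\max\{x,t\}<n$.
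\item A long point $(x,y)$ has $y\geq x+n+t$. If $x>0$, then also $y\geq\min\{x+m,2n+t\}$.
\end{itemize}
We apply Lemma \ref{lem-corner} with $q=n+t$. The points $(a,n+t)$ with $-t'\leq a\leq 0$ and the points $(0,b)$ with $0\leq b\leq t$ lie in $\widehat N$. It remains to prove $\mu(0,b)<\infty$ for $t<b<n+t$, which we do by descending induction on $b$.

Let $c=\min\{b,n\}$. By the two observations, the box $[0,c)\times[b,n+t)$ is free. Its corner $(0,n+t)$ lies in $\widehat N$. So does $(c,b)$, which is either $(b,b)$ or a translate of $(0,b-n)$ with $0\leq b-n<t$. By Lemma \ref{lem-box}(1), it is enough to show that $\mu(c,n+t)<\infty$. This is clear if $c=n$, since $(n,n+t)\in\widehat N$.

Suppose that $c=b<n$, and let $d=\min\{b+m,2n+t\}$. By the same observations, the box $[b,n)\times[n+t,d)$ is free. Its corner $(n,n+t)$ lies in $\widehat N$. So does $(b,d)$, which either has length $m$ or is a translate of $(b-n,n+t)$ with $-t'<b-n<0$. The corner $(n,d)$ is a translate of $(0,d-n)$, and $b<d-n\leq n+t$ because $m>n$. So $\mu(n,d)<\infty$, by induction or because $d-n=n+t$. Now Lemma \ref{lem-box}(1) gives $\mu(b,n+t)<\infty$.
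\end{proof}

\subsection{Rigidity degrees}

\begin{Lem}\label{lem-rd}
$(1)$ If $X$ is indecomposable of length $\ell$ with $t\leq\ell\leq m-t$, then $\rd(X)\leq r$.

$(2)$ $\rd(L(0,t))=r$.
\end{Lem}
\begin{proof}
We use Lemma \ref{lem-ext} and \eqref{eq-self}, noting that $jm\equiv js\pmod n$.

(1) Let $i=r+1$, so that $2n-1\leq is\leq 2n-2+s$. If $i=2j$, these inequalities and $s\leq 2t$ give $0\leq js-n<t$. If $i=2j+1$, they give $-t\leq js-n<0$. Since $\min\{\ell,m-\ell\}\geq t$, we obtain $\Ext^i_\Lambda(X,X)\neq 0$ in both cases.

(2) Let $1\leq i\leq r$, so that $is\leq 2n-2$. If $i=2j$, then $t\leq js<n$, so $js+n\Z$ misses $[0,t)$. If $i=2j+1$, then $2t\leq s+1$ gives $0\leq js<n-t$, so $js+n\Z$ misses $[-t,0)$. Hence $\rd(L(0,t))\geq r$, and equality follows from (1).
\end{proof}

\begin{Prop}\label{prop-rd}
If $r\geq 1$, then $\rd(N)=r$.
\end{Prop}
\begin{proof}
Let $X=L(a,b)$ and $Y=L(c,d)$ be non-projective summands in the definition of $N$. Either $X$ is short, with $a=0$ and $b\leq t$, or it is long, with $a\leq 0$ and $b=n+t=m-t'$. The same holds for $Y$. Keeping one lower and one upper bound in the definition of each interval, we find:
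\begin{center}
\begin{tabular}{c|c|l|l}
\hline
$X$ & $Y$ & $I_0(X,Y)$ is contained in & $I_1(X,Y)$ is contained in\\
\hline
short & short & $[c-a,d-a)\subseteq[0,t)$ & $[c-b,c-a)\subseteq[-t,0)$\\
long & short & $[c-a,c-b+m)\subseteq[0,t')$ & $[c-b,d-b)\subseteq[-n-t,-n)$\\
short & long & $[d-b,d-a)\subseteq[n,n+t)$ & $[d-a-m,c-a)\subseteq[-t',0)$\\
long & long & $[d-b,c-b+m)\subseteq[0,t')$ & $[d-a-m,d-b)\subseteq[-t',0)$\\
\hline
\end{tabular}
\end{center}
Since $t'\leq t$, we always have $I_0(X,Y)\subseteq[0,t)+n\Z$ and $I_1(X,Y)\subseteq[-t,0)+n\Z$. By Lemma \ref{lem-ext} and \eqref{eq-self}, $\Ext^i_\Lambda(X,Y)\neq 0$ implies $\Ext^i_\Lambda(L(0,t),L(0,t))\neq 0$. As $L(0,t)$ is a summand of $N$, we get $\rd(N)=\rd(L(0,t))=r$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-main}}

By Theorem \ref{theo-quoted}, we may assume that $\Lambda=A_{n,m}$, and $\rigdim\Lambda-2$ is the supremum of $\rd(M)$ over the generators $M$ with $\gldim\End_\Lambda(M)<\infty$. Let $M$ be any such generator.

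\medskip
(1) Suppose that $m>n$. The integers $u=t-1$ and $v=m-t+1$ satisfy
$$v-u=m-2t+2\geq m-s+1=n+1.$$
By Theorem \ref{theo-gap}, $M$ has an indecomposable summand of length $\ell$ with $t\leq\ell\leq m-t$. So $\rd(M)\leq r$ by Lemma \ref{lem-rd}(1). If $r\geq 1$, this bound is attained by $N$, by Propositions \ref{prop-finite} and \ref{prop-rd}. If $r=0$, it is attained by the direct sum of all indecomposable modules, for which $\mu$ vanishes identically. Thus $\rigdim\Lambda=r+2$.

Suppose that $m=n$. Since $\gldim\Lambda=\infty$, the module $M$ has a non-projective indecomposable summand $X$. As $\Omega^2X\cong X$, we have $\Ext^2_\Lambda(X,X)\neq 0$, and so $\rd(M)\leq 1$. Now take the generator $N':=\Lambda\oplus\bigoplus_{0<b<n}L(0,b)$. Its endomorphism algebra has finite global dimension, by Lemma \ref{lem-corner} with $q=m$. For $0<b,d<n$, the interval $I_1(L(0,b),L(0,d))\subseteq[-b,0)$ contains no multiple of $n$, so $\Ext^1_\Lambda(N',N')=0$ by Lemma \ref{lem-ext}. Thus $\rigdim\Lambda=3$.

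\medskip
(2) It remains to evaluate the formula in (1) for $m>n$. If $k_0\geq 2$, then $s=(k_0-1)n+s_1\geq n$, so $r\leq 1$. Here $r=1$ if and only if $s\leq 2n-2$, that is, $k_0=2$ and $s_1<n-1$.

If $k_0=1$, then $s=s_1$ and $n=k_1s_1+s_2$, so
$$\rigdim\Lambda=2k_1+2+\left\lfloor\frac{2s_2-2}{s_1}\right\rfloor.$$
If $s_1=1$, then $s_2=0$ and $k_1=n$, and the last term is $-2$. If $s_1>1$ and $s_2=0$, it is $-1$. If $s_2>0$, it is $0$ or $1$, and it is $1$ if and only if $k_2s_2+s_3\leq 2s_2-2$, that is, $k_2=1$ and $s_3\leq s_2-2$. These are the entries of Table \ref{table-main}. \hfill$\square$

\end{document}
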